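\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\brk}{\operatorname{Brk}}

\title{From existence to density for systems of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an infinite Brauer field of characteristic zero or greater than $d.$ Lampert showed that $s$ forms of degree $d$ over $K$ have a Zariski dense set of common rational zeros once their Birch rank exceeds $s^{2^{d-1}}C_d,$ for an explicit $C_d=C_d(K).$ We give a short, self-contained proof, which deduces density from the existence of solutions by means of highly tangent lines. The constant also improves: our bound is Wooley's bound for a single solution multiplied by $\frac32(d-1),$ with one field invariant increased by one.
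\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rational zeros of homogeneous polynomials over a field $K.$ The arithmetic of $K$ will enter only through the following invariants.

\begin{definition}
Let $\phi_k=\phi_k(K)$ be the supremum of those $n$ for which some diagonal form $a_1x_1^k+\ldots+a_nx_n^k$ over $K$ has no zero in $K^n\setminus\{0\}.$ We call $K$ a \emph{Brauer field} if every $\phi_k$ is finite.
\end{definition}

Note that $\phi_k\ge1.$ Throughout, $K$ is an infinite Brauer field whose characteristic is zero or greater than $d.$ Let $f_1,\ldots,f_s\in K[x_1,\ldots,x_n]$ be forms of degree $d.$

\subsection{Existence of solutions}
Brauer \cite{Brauer} showed that the $f_i$ have a nontrivial common zero in $K^n$ when $n$ is large in terms of $d,s$ and $\phi_2,\ldots,\phi_d.$ Leep and Schmidt \cite{LS} made his induction efficient, and Wooley \cite{Wooley} sharpened their estimate to the condition
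\begin{equation}\label{eq:Wooley}
n>2s^{2^{d-1}}\phi_d^{2^{d-2}}\prod_{k=2}^{d-1}(\phi_k+1)^{2^{k-2}}.
\end{equation}

\subsection{Density of solutions}
For density, the number of variables is replaced by a measure of nonsingularity. We use the convention of \cite{Lampert}.

\begin{definition}
The \emph{Birch rank} of a form $f$ is $\brk(f)=\min(n,\codim_{\A^n}Z(\nabla f)).$ For forms of a common degree, $\brk(f_1,\ldots,f_s)$ is the least Birch rank of a nontrivial $\overline K$-linear combination of them.
\end{definition}

Thus $\brk(f)=\codim Z(\nabla f)$ unless $f$ is a nonzero linear form. Bik, Draisma and Snowden \cite{BDS} proved that the $K$-points of $Z(f_1,\ldots,f_s)$ are Zariski dense when the forms have large enough strength, and hence when they have large enough Birch rank. Lampert \cite[Theorem 1.7]{Lampert} then obtained a bound which is polynomial in $s.$

\begin{theorem}[Lampert]\label{thm:Lampert}
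Put $\gamma=\frac{1+\sqrt5}{2}$ and
\[
C_d=2^{(2\gamma)^{d-2}}\prod_{k=2}^d(\phi_k+11)^{2^{d-2}(\gamma^{d-k-1}+2^{k-d})+4}.
\]
If $\brk(f_1,\ldots,f_s)>s^{2^{d-1}}C_d,$ then $Z(f_1,\ldots,f_s)$ is the Zariski closure of its $K$-points.
\end{theorem}

This is in turn an ingredient in the polynomial bounds for Birch's theorem due to Lampert, Snowden and Ziegler \cite{LSZ}. Our purpose is to give a simpler proof, which yields the following sharper statement.

\begin{theorem}\label{thm:main}
Theorem \ref{thm:Lampert} holds with $C_d$ replaced by
\[
c_d=3(d-1)\prod_{k=2}^d(\phi_k+1)^{2^{k-2}}.
\]
\end{theorem}

This contains theorem \ref{thm:Lampert}, because
\[
C_d\ge\prod_{k=2}^d(\phi_k+11)^{2^{k-2}+4}\ge12^{4(d-1)}\prod_{k=2}^d(\phi_k+1)^{2^{k-2}}\ge c_d.
\]

\begin{corollary}\label{cor:p-adic}
Over a finite extension $K$ of $\Q_p,$ the $K$-points of $Z(f_1,\ldots,f_s)$ are Zariski dense whenever $\brk(f_1,\ldots,f_s)>(9d^2s)^{2^{d-1}}.$
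\end{corollary}

\subsection{Structure of the paper}
Section 2 proves the corollary, states three propositions and explains the idea of the proof and its sources. Section 3 derives theorem \ref{thm:main} from the propositions, and sections 4--6 prove them.

Algebraic sets are taken over $\overline K,$ and $\dim\emptyset=-\infty.$ The only results quoted in the proof of theorem \ref{thm:main} are textbook ones: the affine and projective dimension theorems, the Jacobian criterion, and Chevalley's theorems on images and fiber dimensions \cite[\S I.5, \S I.7, Exercises II.3.19 and II.3.22]{Hartshorne}.

\section{Proof of the corollary and statement of propositions}

\subsection{Proof of corollary \ref{cor:p-adic}}
For these fields $\phi_k\le8k^2,$ by a theorem of Skinner \cite{Skinner}. Hence $c_d\le3(d-1)(9d^2)^{2^{d-1}-1}\le(9d^2)^{2^{d-1}},$ and theorem \ref{thm:main} applies. \qed

\subsection{Three propositions}
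A \emph{system} $F$ is a finite list of forms in $\overline K[x_1,\ldots,x_n],$ each with an assigned degree between $1$ and $d.$ Repetitions and zero forms are allowed. We write $|F|$ for the length of the list. The \emph{type} of $F$ is $t=(t_1,\ldots,t_d),$ where $t_i$ counts the members of degree $i.$ Types are compared entry by entry.

We will prove the following extension of theorem \ref{thm:main} to mixed degrees. Since $c_d\le C_d,$ it also contains the corresponding extension \cite[Theorem 2.3]{Lampert} of theorem \ref{thm:Lampert}.

\begin{theorem}\label{thm:detailed}
Let $F$ be a system over $K$ of type $(s_1,\ldots,s_d)\ne0,$ and put $s=\max_i s_i^{2^{i-d}}.$ Suppose that for each $i$ with $s_i>0,$ the members of degree $i$ together have Birch rank greater than $s^{2^{d-1}}c_d.$ Then the $K$-points of $Z(F)$ are Zariski dense.
\end{theorem}

Fix $(s_1,\ldots,s_d)$ and $s$ from now on. For $u\in\A^n$ let $\partial_u=\sum u_i\,\partial/\partial x_i.$ By our assumption on the characteristic, a form $f$ of degree at most $d$ satisfies Taylor's formula
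\begin{equation}\label{eq:Taylor}
f(y+\tau u)=\sum_{0\le k<\deg f}\frac{\tau^k}{k!}\,\partial_u^kf(y)+\tau^{\deg f}f(u).
\end{equation}
The derivatives appearing here make up the system
\[
D_uF=(\partial_u^kf:\ f\in F,\ 0\le k<\deg f),
\]
in which $\partial_u^kf$ is assigned the degree $\deg f-k.$ It contains $F.$ If $F$ has type $t,$ then $D_uF$ has type $Dt,$ where $(Dt)_i=t_i+\ldots+t_d.$

Both of our inductions will run along one sequence of types. Start with $t^{(0)}=(s_1,\ldots,s_d).$ Given $t^{(j)},$ let $e=e_j$ be the index of its last nonzero entry. If $e\ge2,$ obtain $t^{(j+1)}$ from $D^{\phi_e}t^{(j)}$ by subtracting one from the $e$-th entry. Since $D$ does not change the entries of $t^{(j)}$ of index at least $e,$ the sequence ends, say at
\[
t^{(L)}=(N,0,\ldots,0).
\]
This defines the integer $N.$ We say that a system has \emph{level $j$} if its type is at most $t^{(j)}.$ Two facts follow from the construction.
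\begin{enumerate}
\item[(A)] A system of any level has at most $N$ members, and $N\ge1.$ Indeed, $D$ raises the sum of the entries of $t^{(j)}$ for $j<L,$ so this sum never decreases along the sequence.
\item[(B)] Let $F$ have level $j<L.$ If $F$ has no member of degree $e_j,$ then it also has level $j+1.$ If $f\in F$ has degree $e=e_j$ and $0\le m\le\phi_e,$ then $(D_{u_1}\cdots D_{u_m}F)\setminus\{f\}$ has level $j+1$ for all $u_1,\ldots,u_m.$
\end{enumerate}

The first proposition is the existence theorem of Brauer, Leep--Schmidt and Wooley, in geometric form. It has no rank hypothesis.

\begin{proposition}[Existence of solutions]\label{prop:exist}\mbox{}
\begin{enumerate}
\item We have $N\le s^{2^{d-1}}\prod_{k=2}^d(\phi_k+1)^{2^{k-2}}.$
\item If $F$ is a system over $K$ of some level $j,$ then the Zariski closure of the $K$-points of $Z(F)$ has dimension at least $n-N.$
\end{enumerate}
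\end{proposition}

The other two are statements over $\overline K$ about the following condition, which clearly passes to subsystems.

\begin{definition}
A system is \emph{regular} if, for every $i,$ each nontrivial $\overline K$-linear combination of its members of degree $i$ has Birch rank greater than $3(i-1)N.$
\end{definition}

For $i=1$ the condition says that the linear members are linearly independent.

\begin{proposition}[Expected dimension]\label{prop:dim}
If $F$ is regular and $|F|\le N+1,$ then every irreducible component of $Z(F)$ has dimension $n-|F|.$
\end{proposition}

\begin{proposition}[Differentiation preserves regularity]\label{prop:diff}
Suppose that $F$ is regular and that $|D_uF|,$ which is independent of $u,$ is at most $N+1.$ Then there is a closed set $E\subset\A^n$ with $\dim E<n-2N$ such that $D_uF$ is regular for all $u\notin E.$
\end{proposition}

\subsection{Proof idea}
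Let $u$ be a rational solution of $F,$ and let $f\in F$ have top degree. If $y$ solves a certain system of the next level, then $f$ is affine linear on the line $y+\tau u$ and the other members of $F$ vanish on it. Solving for $\tau$ gives a new solution of $F.$ The existence theorem supplies a set of $u$ whose closure has codimension at most $N,$ and a dimension count shows that this suffices for the new solutions to be dense.

Taking the residual point of a highly tangent line is a classical device in unirationality. See Cheng \cite{Cheng} for its use on complete intersections that contain a large linear space. Here the point of tangency moves in the closure of the rational points instead. The proofs in \cite{BDS,Lampert} also end by solving for a variable which occurs linearly, but they first build a subspace on which $f$ has a normal form, while keeping track of a nonvanishing condition. We need no such normal form. We also avoid the auxiliary systems of diagonal forms, the irreducibility results and the theorem of Ananyan and Hochster which are used in \cite{Lampert}.

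Propositions \ref{prop:exist} and \ref{prop:dim} are essentially known, and are proved here for completeness. The proof of proposition \ref{prop:diff} borrows the restriction to a diagonal and the count of parameters from \cite[Lemmas 4.2 and 5.1]{Lampert}. What we add is a rank threshold that grows with the degree. Rank is lost only when a form is differentiated, and then its threshold drops as well. As a result, there are no losses to add up along the induction.

\section{Proof of theorem \ref{thm:detailed}}

The system in the theorem has level $0,$ and it is regular by proposition \ref{prop:exist}(1). So it suffices to prove the following statement, by downward induction on $j$:
\begin{center}
\emph{If $F$ is a regular system over $K$ of level $j,$ the $K$-points of $Z(F)$ are dense.}
\end{center}
For $j=L,$ the set $Z(F)$ is a linear subspace defined over the infinite field $K,$ and the statement holds. Let $j<L.$ By (B), we may assume that $F$ has a member $f$ of degree $e_j\ge2.$ Put $X=Z(F),$ and let $Y$ be the Zariski closure of $X(K).$ We must show that $X\subset Y.$ For $u\in\A^n$ define
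\[
H_u=D_uF\setminus\{\partial_uf\},\qquad G_u=D_uF\setminus\{f,\partial_uf\}.
\]
By (A) and (B), the system $G_u$ has level $j+1,$ and $r=|H_u|=|D_uF|-1$ is at most $N.$ Let $E$ be the set given by proposition \ref{prop:diff}. For $u\notin E$ the systems $D_uF,$ $H_u$ and $G_u$ are regular. By proposition \ref{prop:dim}, $Z(H_u)$ then has pure dimension $n-r,$ and $Z(D_uF)$ has dimension $n-r-1.$

\medskip\noindent
\emph{Step 1: if $u\in X(K)\setminus E,$ then $Z(H_u)\subset Y.$}
For $y\in Z(G_u),$ formula \eqref{eq:Taylor} gives
\[
f(y+\tau u)=f(y)+\tau\,\partial_uf(y),\qquad g(y+\tau u)=0\quad\text{for } g\in F\setminus\{f\}.
\]
Therefore
\[
\rho(y)=y-\frac{f(y)}{\partial_uf(y)}\,u
\]
is a morphism, defined over $K,$ from $U=Z(G_u)\setminus Z(\partial_uf)$ to $X.$ The $K$-points of $U$ are dense by the inductive hypothesis, so $\rho(U)\subset Y.$ Now $\rho$ fixes every point of
\[
U\cap Z(f)=Z(H_u)\setminus Z(D_uF),
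\]
and this set is dense in $Z(H_u)$ by the dimensions found above. Hence $Z(H_u)\subset Y.$

\medskip\noindent
\emph{Step 2: specializing to $u=0.$}
By proposition \ref{prop:exist}(2), $Y$ has an irreducible component $Y_0$ of dimension at least $n-N.$ As $K$ is infinite, $Y$ is a cone, and so $0\in Y_0.$ The set $X(K)\cap Y_0$ is dense in $Y_0$ and $\dim E<\dim Y_0,$ so $\Omega=(X(K)\cap Y_0)\setminus E$ is dense in $Y_0$ too. Consider
\[
W=\{(u,y)\in Y_0\times\A^n:\ y\in Z(H_u)\},
\]
and let $W'$ be any irreducible component of $W.$ Since $W$ is cut out of $Y_0\times\A^n$ by $r$ equations,
\[
\dim W'\ge\dim Y_0+n-r\ge2n-2N>\dim(E\times\A^n).
\]
Thus the projection $W'\to Y_0$ has a nonempty fiber over some $u\notin E.$ That fiber has dimension at most $n-r,$ so the image has dimension at least $\dim W'-(n-r)\ge\dim Y_0.$ In other words, $W'\to Y_0$ is dominant.

It follows that the image of any nonempty open subset of $W'$ contains a nonempty open subset of $Y_0,$ and so meets $\Omega.$ Hence the points of $W'$ above $\Omega$ are dense in $W'.$ They lie in $Y_0\times Y$ by step 1. As $W'$ was arbitrary, we conclude that $W\subset Y_0\times Y.$

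Finally, $H_0$ consists of $F$ together with some zero forms. So $\{0\}\times X\subset W,$ and therefore $X\subset Y.$ \qed

\section{Some geometric results}

The next lemma bounds the dimension of a zero set using only leading terms.

\begin{lemma}\label{lem:leading}
Let $P$ be a list of polynomials on $\A^m$ of degree at most $q,$ where $q\ge1,$ and let $P'$ be the list of their homogeneous parts of degree $q.$ For every linear subspace $\Lambda\subset\A^m,$
\[
\codim_{\A^m}Z(P)\ge\codim_\Lambda(Z(P')\cap\Lambda).
\]
\end{lemma}

\begin{proof}
View $\P(\Lambda)$ inside the hyperplane at infinity of $\P^m.$ The closure of $Z(P)$ in $\P^m$ meets it only in points of $\P(Z(P')\cap\Lambda).$ Hence
\[
\dim Z(P)+(\dim\Lambda-1)-m\le\dim(Z(P')\cap\Lambda)-1.
\]
This is the projective dimension theorem if the left side is nonnegative, and it is trivial otherwise. Rearranging gives the lemma.
\end{proof}

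\begin{proof}[Proof of proposition \ref{prop:dim}]
Let $g$ be a nontrivial linear combination of the members of $F,$ possibly of different degrees. Let $i$ be the largest degree of a member with nonzero coefficient. If $i=1,$ then $\nabla g$ is a nonzero constant. If $i\ge2,$ then regularity and lemma \ref{lem:leading}, with $P=\nabla g$ and $\Lambda=\A^n,$ give $\codim Z(\nabla g)>3N.$ In both cases $\dim Z(\nabla g)<n-3N.$

Up to scaling, the coefficients of $g$ range over a projective space of dimension at most $N.$ So the locus where the gradients of the members of $F$ are linearly dependent has dimension less than $n-2N\le n-|F|.$ Every component of $Z(F)$ has dimension at least $n-|F|,$ and therefore contains a point at which the gradients are independent. By the Jacobian criterion, its dimension is exactly $n-|F|.$
\end{proof}

\section{Proof of proposition \ref{prop:diff}}

It is enough to find an exceptional set for each degree $i$ and take the union. A combination of the degree $i$ members of $D_uF$ with coefficient vector $a\ne0$ can be written as
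\[
g_{a,u}=g_0+\partial_ug_1+\ldots+\partial_u^\ell g_\ell.
\]
Here $g_k$ is a combination of the degree $i+k$ members of $F,$ depending only on $a,$ and the combination $g_\ell$ is nontrivial. If $\ell=0,$ then $\brk(g_{a,u})>3(i-1)N$ for every $u,$ because $F$ is regular. The remaining vectors $a,$ taken up to scaling, form a quasi-projective variety $A$ of dimension at most $N.$ Put
\[
I=\{(a,u,y)\in A\times\A^n\times\A^n:\ \nabla g_{a,u}(y)=0\}.
\]

Fix $a\in A.$ The entries of $\nabla g_{a,u}(y)$ are polynomials in $(u,y)$ of degree at most $q=i+\ell-1,$ and their parts of degree $q$ are the entries of $\partial_u^\ell\nabla g_\ell(y).$ By Euler's identity, on the diagonal $\Lambda=\{u=y\}$ this vector equals
\[
q(q-1)\cdots i\cdot\nabla g_\ell(y).
\]
The scalar is nonzero in $K,$ since $1\le i\le q<d.$ By lemma \ref{lem:leading}, the fiber of $I$ over $a$ has codimension in $\A^{2n}$ at least
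\[
\brk(g_\ell)>3(i+\ell-1)N\ge3iN.
\]
Consequently $\dim I<N+2n-3iN.$

Let $J\subset A\times\A^n$ be the set of pairs $(a,u)$ with $\brk(g_{a,u})\le3(i-1)N.$ These are the pairs over which the fiber $Z(\nabla g_{a,u})$ of $I$ has dimension at least $n-3(i-1)N.$ So $J$ is constructible, and
\[
\dim J\le\dim I-n+3(i-1)N<n-2N.
\]
The closure of the projection of $J$ to $\A^n$ is the required exceptional set. \qed

\section{Proof of proposition \ref{prop:exist}}

The arguments in this section follow \cite{Brauer,LS,Wooley}.

\begin{proof}[Proof of (1)]
Put $\sigma_d=s\ge1$ and $\sigma_{e-1}=\sigma_e^2(\phi_e+1),$ so that $\sigma_1$ is the asserted bound. We show by downward induction on $e$ that the first type $t$ of our sequence with $t_i=0$ for all $i>e$ satisfies
\[
t_i\le\sigma_e^{2^{e-i}}\qquad(1\le i\le e).
\]
For $e=d$ this follows from the definition of $s,$ and for $e=1$ it says $N\le\sigma_1.$

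Assume it for some $e\ge2.$ The corresponding type $t'$ for $e-1$ comes $t_e$ steps after $t,$ so $t'\le D^mt$ with $m=\phi_et_e\le\phi_e\sigma_e.$ A form has at most $m^k$ derivatives of order $k$ in $m$ given directions. Hence for $i<e,$
\[
t'_i\le\sum_{k=0}^{e-i}m^kt_{i+k}\le\sum_{k=0}^{e-i}\phi_e^k\,\sigma_e^{k+2^{e-i-k}}\le(\phi_e+1)^{e-i}\sigma_e^{2^{e-i}}\le\sigma_{e-1}^{2^{e-1-i}}.
\]
The last two steps use $k+2^{b-k}\le2^b$ and $b\le2^{b-1},$ with $b=e-i.$
\end{proof}

\begin{proof}[Proof of (2)]
We first show, by downward induction on $j,$ that a system $F$ over $K$ of level $j$ in more than $N$ variables has a nontrivial zero over $K.$ For $j=L$ this is linear algebra. For $j<L$ we may assume by (B) that $F$ has a member $f$ of degree $e=e_j\ge2.$ Write $\phi=\phi_e.$ By (B) and the inductive hypothesis, we can successively choose nonzero $u_0,\ldots,u_\phi\in K^n$ such that $u_m$ is a zero of
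\[
(D_{u_0}\cdots D_{u_{m-1}}F)\setminus\{f\}.
\]
If $g\in F$ and $w$ lies in the span of $u_0,\ldots,u_{m-1},$ then $\partial_w^kg(u_m)=0$ for $0<k<\deg g.$ So $g(\tau u_m+w)=g(\tau u_m)+g(w)$ by \eqref{eq:Taylor}. Applying this repeatedly, we find that $F\setminus\{f\}$ vanishes on the span of $u_0,\ldots,u_\phi,$ and that
\begin{equation}\label{eq:diagonal}
f(\tau_0u_0+\ldots+\tau_\phi u_\phi)=f(u_0)\tau_0^e+\ldots+f(u_\phi)\tau_\phi^e.
\end{equation}
If some $f(u_m)$ is zero, then $u_m$ is the desired solution. Otherwise, take a zero $\tau\in K^{\phi+1}$ of the right side with some $\tau_m\ne0.$ Then $x=\sum_k\tau_ku_k$ is a zero of $F.$ Differentiating \eqref{eq:diagonal} gives $\partial_{u_m}f(x)=ef(u_m)\tau_m^{e-1}\ne0,$ so $x\ne0.$ This completes the induction.

Now let $n$ be arbitrary. The closure $Y$ of the $K$-points of $Z(F)$ is a cone, say of dimension $\delta.$ Since $K$ is infinite, there are $\delta$ linear forms over $K$ whose only common zero on $Y$ is the origin: choose each so that it does not vanish identically on any positive-dimensional component left by the previous ones. They define a $K$-subspace of dimension at least $n-\delta$ on which $F$ has no nontrivial rational zero. The restriction of $F$ to this subspace still has level $j,$ so $n-\delta\le N.$
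\end{proof}

\end{document}
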